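\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\ol}{\overline}
\newcommand{\Int}{\operatorname{Int}}
\numberwithin{equation}{section}

\begin{document}

\title{COMPACTIFICATION OF ABSTRACT NASH MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Affine Nash manifolds have Nash compactifications. We study here the Nash manifolds given by an arbitrary finite atlas, which may carry no nonconstant Nash function. We prove that (i) \emph{every Nash manifold is the interior of a compact Nash manifold with corners}, and (ii) \emph{the compactification can be chosen so that a given Nash map or Nash vector bundle extends to it}. The main tool is a way of cutting off the singularities that a Nash function has along a boundary. We deduce Nagata's theorem for the Nash category: every Nash manifold is an open semialgebraic subset of a compact one, and every Nash map is an open embedding followed by a proper Nash map.
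\end{abstract}
\maketitle

\section{Introduction}

Compactification is the usual way to control a variety at infinity. For an affine variety it suffices to take a projective closure. For an abstract variety there is no ambient space, and the existence of a compactification is Nagata's theorem \cite{n,co}. In Nash geometry the affine case was settled by Shiota in the 1980s. To our knowledge the abstract case has remained open, and the aim of this paper is to solve it.

A \emph{Nash function} is an analytic function with semialgebraic graph. A \emph{Nash manifold} is a Hausdorff space with a \emph{finite} atlas of charts onto open semialgebraic subsets of $\R^n$ whose transition maps are Nash. It is \emph{affine} if it has a Nash embedding into some $\R^m$. \emph{Nash manifolds with corners} are defined in the same way from the models $\R^n_k=[0,\infty)^k\times\R^{n-k}$, and \emph{Nash vector bundles} by finite open semialgebraic coverings and Nash cocycles. None of these objects is assumed to be affine unless we say so.

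\begin{defn}
A \emph{compactification} of a Nash manifold $M$ is a compact Nash manifold with corners whose interior is the Nash manifold $M$.
\end{defn}

Shiota proved that every affine Nash manifold is the interior of a compact affine Nash manifold with boundary (\cite{s1}, \cite[VI.2.1]{s3}). He also showed that if the charts are only required to be semialgebraic of class $\mathcal C^r$ with $r$ finite, then every manifold is affine \cite{s2}. In the analytic class this is far from true, and non-affine structures abound \cite[Ch.~IV]{s3}. They belong to the setting in which Schwartz functions are studied \cite{ag}. The following example shows the difficulty.

\begin{example}\label{ex}
Let $M$ be the quotient of $\R\times(0,1)$ by the group generated by $(x,u)\mapsto(x+1,u^2)$. It is a Nash surface with two charts. Each chart acquires a boundary if we add the line $u=0$. These boundaries cannot be glued, because $u\mapsto u^2$ is not a diffeomorphism at $0$, and a substitution $u=v^d$ leaves this map unchanged. Nor can we use global functions. An orbit $(x+k,u^{2^k})$, $k\ge0$, lies on no algebraic curve, so every Nash function on $M$ is constant.
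\end{example}

Our main result, proved in Section \ref{sec:comp}, is the following.

\begin{thm}\label{main}
Every Nash manifold has a compactification.
\end{thm}

Compactifications can be refined so as to accommodate further data.

\begin{thm}\label{maps}
Let $Q$ be a compactification of a Nash manifold $M$. Let $f:M\to N$ be a Nash map, $S$ a compactification of $N$, and $E$ a Nash vector bundle on $M$. Then there is a compactification $Q'$ of $M$ such that:

\emph{(i)} the identity of $M$ and the map $f$ extend to Nash maps $Q'\to Q$ and $Q'\to S$;

\emph{(ii)} $E$ extends to a Nash vector bundle on $Q'$.
\end{thm}

In particular, any two compactifications of $M$ are dominated by a third. By doubling along the faces we obtain the Nash counterpart of Nagata's theorem.

\begin{thm}\label{nagata}
Every Nash manifold is Nash diffeomorphic to an open semialgebraic subset of a compact Nash manifold without boundary. Every Nash map $M\to N$ of Nash manifolds factors as an open Nash embedding $M\to M^*$ into a Nash manifold, followed by a proper Nash map $M^*\to N$.
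\end{thm}

The open subsets in this statement need not be dense. We also point out one respect in which Theorem \ref{main} says less than Shiota's affine theorem: our compactifications have corners. They can be removed for surfaces, but we do not know whether they can be removed in dimension $\ge3$ (Remark \ref{corners}).

As in the proofs of Nagata's theorem, we compactify one chart at a time, after modifying what has been built so that the next chart can be attached. In algebraic geometry this relies on the fact that a blowing-up of an open subset extends to the whole variety. Here that fails. The modifications we need involve branched coverings, and a Nash subset of a chart need not continue to a Nash subset of $M$.

We get around this as follows. Let $r$ be a Nash map that is tangent to the identity to high order along one part of the boundary, and pushes a surrounding part into the interior. Composition with $r$ preserves the singularities of a function on the first part, in a suitable sense, and erases them on the second. This yields modifications with compact support, which serve in place of partitions of unity.

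The ingredients are classical. We use functorial resolution of singularities, the Nash isotopy lemma, Tougeron's implicit function theorem \cite{t}, and the functions $\sqrt{t^2+\varepsilon^2}-t$ familiar from Efroymson's approximation theorem \cite{e}. In the affine setting, pushing a manifold with corners into its interior and doubling it along its faces are techniques used by Carbone and Fernando \cite{cf1,cf2}.

Section \ref{sec:pre} collects the results we quote and fixes the terminology. In Section \ref{sec:res} we resolve bounded Nash maps locally, and in Section \ref{sec:ext} we cut off these resolutions. Section \ref{sec:comp} attaches a new chart. Theorems \ref{maps} and \ref{nagata} are proved in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

Throughout, $M$ is a Nash manifold of dimension $n\ge1$. We write $\A^n$ for affine space as a scheme over $\R$. Our general reference is \cite{bcr}.

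\subsection{Separation and triviality.}
The manifold $M$ is semialgebraically homeomorphic to a semialgebraic subset of some $\R^m$ \cite{r,s2}. Hence finite open semialgebraic coverings of $M$ have closed semialgebraic shrinkings and continuous semialgebraic partitions of unity. An affine Nash manifold has a closed Nash embedding into some $\R^m$ \cite{bcr,s3}.

\begin{fact}[{\cite{e}, \cite[\S8.8]{bcr}}]\label{approx}
Let $U$ be an affine Nash manifold, and let $f$ and $\varepsilon>0$ be continuous semialgebraic functions on $U$. There is a Nash function $g$ on $U$ with $|f-g|<\varepsilon$. In particular, if $A$ and $B$ are disjoint closed semialgebraic subsets of $U$, some bounded Nash function is $<-1$ on $A$ and $>1$ on $B$.
\end{fact}

\begin{fact}[{\cite[Theorem I]{fks}, see also \cite{cs}}]\label{isotopy}
Let $U$ be an affine Nash manifold and $H_1,\dots,H_l$ closed Nash hypersurfaces with normal crossings. Let $s:U\to(0,\delta)$ be a proper Nash submersion whose restriction to every nonempty intersection of the $H_i$ is a submersion. Then there is a Nash diffeomorphism $(p,s):U\to F\times(0,\delta)$, where $F$ is a fiber of $s$, that maps each $H_i$ onto $(H_i\cap F)\times(0,\delta)$.
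\end{fact}

\subsection{Resolution of singularities.}
The ring of Nash germs at $a\in\R^n$ is the henselization of the local ring of $\A^n$ at $a$ \cite[Ch.~8]{bcr}. Thus finitely many Nash germs are regular functions on some \'etale neighborhood of $a$. The real locus of a smooth quasi-projective variety is an affine Nash manifold \cite[\S3.4]{bcr}.

\begin{fact}[{\cite[3.35, 3.36]{k}}]\label{hironaka}
For reduced quasi-projective schemes over $\R$ there are constructions of the following kinds, both commuting with \'etale base change.

\emph{(i)} To each $Y$ is assigned a projective birational morphism $Y_1\to Y$, with $Y_1$ smooth, which is an isomorphism over the smooth locus of $Y$.

\emph{(ii)} To each smooth $Y_1$ with an ideal sheaf $\mathcal I$, nonzero on every component, is assigned a projective morphism $Y_2\to Y_1$, with $Y_2$ smooth. It is an isomorphism off the zero set of $\mathcal I$, and $\mathcal I$ pulls back to the ideal of a divisor with simple normal crossings.
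\end{fact}

\subsection{Partial compactifications.}
In the intermediate stages only part of the boundary will be present.

\begin{defn}
A \emph{partial compactification} of $M$ is a second countable Hausdorff analytic manifold with corners $Q$, with interior $M$, that is covered by admissible charts. Here we write $O^\circ=O\cap M$ for $O\subset Q$, and an analytic chart $\varphi:O\to\R^n_k$ is \emph{admissible} if $\varphi(O)$ and $O^\circ\subset M$ are semialgebraic and $\varphi|_{O^\circ}$ is Nash.
\end{defn}

Removing a closed subset of $\partial Q=Q\setminus M$ leaves a partial compactification. If $Q$ is compact, it is a compactification. Indeed, let $(O,\varphi)$ and $(O',\varphi')$ be admissible charts. A point $z\in O$ lies in $O'$ exactly when it has a neighborhood $W$ with $W^\circ\subset O'$ and $\varphi'|_{W^\circ}$ has at $z$ a limit in $\varphi'(O')$. This is a semialgebraic condition. Hence any finite covering by admissible charts is a Nash atlas.

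A map defined on $O^\circ$ \emph{extends at} $z\in O$ if near $z$ it is the restriction of an analytic germ on $Q$. If the map is semialgebraic, that germ is Nash in admissible charts. A \emph{boundary equation} at $z$ is the product $q$ of the boundary coordinates of a chart. It is well defined up to a unit, and it divides every analytic germ that vanishes on $\partial Q$. An analytic germ is \emph{monomial} if it divides a power of $q$. If a function divides $q^a$ at $z$, it does so at all nearby points. So the exponent $a$ can be chosen uniformly on compact sets.

\begin{defn}
A \emph{modification} is a proper analytic map $\pi:Q'\to Q$ of partial compactifications of $M$ that extends the identity, has monomial Jacobian determinant, and pulls boundary equations back to monomial germs.
\end{defn}

A composition of modifications is a modification. The next lemma is a form of Tougeron's implicit function theorem \cite[Ch.~III]{t}.

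\begin{lem}\label{lift}
Let $z\in\partial Q$, let $q$ be a boundary equation at $z$, and let $\beta,e:(Q,z)\to\R^n$ be analytic germs. Suppose that the Jacobian determinant of $\beta$ divides $q^a$, and that $q^{2a+2}$ divides $e$. Then there is an analytic automorphism $R$ of the germ $(Q,z)$, equal to the identity on the boundary, with $\beta\circ R=\beta+e$.
\end{lem}

\begin{proof}
Take a chart centered at $z$, with $q=x_1\cdots x_k$ and $k\ge1$. By Cramer's rule there is an analytic matrix $A$ with $D\beta\cdot A=q^aI$. Write $e=q^{2a+2}e_1$ and
$$
\beta(x+h)=\beta(x)+D\beta(x)h+B(x,h)(h,h),
$$
where $B(x,h)$ is a bilinear map depending analytically on $(x,h)$. Since $q(0)=0$, the implicit function theorem gives an analytic solution $w(x)$ of
$$
w+q^2A\,B(x,q^{a+2}w)(w,w)=Ae_1 .
$$
Multiplying by $q^{a+2}D\beta$, we see that $R(x)=x+q^{a+2}w(x)$ satisfies $\beta\circ R=\beta+e$. We have $DR(0)=I$, and for $i\le k$ the $i$-th component of $R$ is $x_i$ times a positive unit. So $R$ is an automorphism of $(\R^n_k,0)$, and it fixes the points where $q=0$.
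\end{proof}

\section{Resolution of bounded Nash maps}\label{sec:res}

\subsection{The local construction.}
Let $O\subset\R^n_k$ be an admissible chart of a partial compactification, let $q=x_1\cdots x_k$, and let $f:O^\circ\to\R^l$ be a bounded Nash map. We allow $l=0$.

The Zariski closure $Z\subset\A^{n+l}$ of the graph of $f$ has pure dimension $n$, and each of its components dominates $\A^n$. Let $Y$ be its normalization and $Y_1\to Y$ the resolution of Fact \ref{hironaka}(i). Let $\mathcal I$ be the ideal on $Y_1$ generated by the product of $q$ and the Jacobian determinant of $Y_1\to\A^n$. Let $Y_2\to Y_1$ be given by Fact \ref{hironaka}(ii), and denote by $\varpi:Y_2\to\A^n$ the projection.

At each of its points, the complexified graph of $f$ is a smooth analytic branch of $Z$. Hence the graph lifts to an analytic section $O^\circ\to Y(\R)$ along which $Y\to\A^n$ is \'etale. The two resolutions are isomorphisms near this section. So it lifts again, and we denote by $\varSigma\subset Y_2(\R)$ its image. The set $\varSigma$ is open and closed in $Y_2(\R)\cap\varpi^{-1}(O^\circ)$.

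Let $y$ be a point of the closure of $\varSigma$ with $\varpi(y)\in O$. There are regular parameters $u_1,\dots,u_n$ at $y$ in which $q\circ\varpi$ and the Jacobian determinant of $\varpi$ are units times monomials. Let $u_1,\dots,u_j$ be the parameters that divide $q\circ\varpi$. The functions $x_i\circ\varpi$, $i\le k$, have constant sign on each orthant $\{\pm u_1>0,\dots,\pm u_j>0\}$. Therefore the germ of $\varSigma$ at $y$ is a union of such orthants. The Jacobian determinant has no zero on $\varSigma$, so its monomial involves only $u_1,\dots,u_j$.

We now separate these orthants. Let $V=V(O,f)$ be the set of pairs $(y,\omega)$, with $y$ as above and $\omega$ an orthant germ at $y$ contained in $\varSigma$. The closed orthants are the charts of a Hausdorff manifold with corners on $V$. Its interior is $\varSigma$, which we identify with $O^\circ$.

\begin{lem}\label{local}
The projection $\pi:V\to O$ is a modification of partial compactifications of $O^\circ$, and $f$ extends at every point of $V$. Moreover, there is an analytic map $v:V\to\R^m$, Nash on $O^\circ$, with the following property.

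$(*)$ Let $z'$ be a point of a partial compactification $Q'$ of $M$. Let $r$ be a continuous map, defined on $M$ near $z'$, with values in $O^\circ$ and with a limit in $O$ at $z'$. If $v\circ r$ extends at $z'$, then $r$ extends to an analytic germ $(Q',z')\to V$.
\end{lem}

\begin{proof}
The map $\pi$ is proper because $f$ is bounded and $Y_2\to Z$ is proper. The monomial conditions were checked above, and the components of $f$ are regular functions on $Y_2$.

Let $v$ be the composition of $V\to Y_2(\R)$ with a Nash embedding $Y_2(\R)\subset\R^m$. In the situation of $(*)$, properness shows that the limit of $v\circ r$ is a point $y\in v(V)$. Thus $r$ extends analytically as a map into $Y_2(\R)$. The point $z'$ has arbitrarily small neighborhoods whose intersection with $M$ is connected. So near $z'$ the map $r$ takes its values in a single orthant at $y$, and the extension lifts to $V$.
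\end{proof}

\subsection{Patching.}
The construction does not depend on the chart, and it ignores functions that already extend.

\begin{lem}\label{indep}
Let $O$ and $O'$ be admissible charts at $z$, and let $f$ and $f'$ be bounded Nash maps on $O^\circ$ and $O'^\circ$. Suppose that $f'=(f,g)$ near $z$, where $g$ extends at $z$. Then, over a neighborhood of $z$, the identity of $M$ extends to an analytic diffeomorphism between $V(O,f)$ and $V(O',f')$.
\end{lem}

\begin{proof}
We use primes for the objects attached to $(O',f')$. The change of coordinates and $g$ are Nash germs at $z$. Choose an affine \'etale neighborhood $(T,\theta)$ of $z\in\A^n$, with $\theta$ a real point, on which they are regular. After shrinking $T$, both coordinate systems give \'etale maps $T\to\A^n$, and $q$ and $q'$ differ by a unit on $T$. We identify a small neighborhood of $\theta$ in $T(\R)$ with its images in the two charts.

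Let $Z^\flat\subset T\times\A^l$ be the Zariski closure of the graph of $f$ over the part of $M$ in this neighborhood. It is a union of irreducible components of $T\times_{\A^n}Z$. Since $g$ is regular on $T$, it is also isomorphic over $T$ to a union of irreducible components of $T\times_{\A^n}Z'$. Normalization commutes with \'etale base change. So the normalization of $Z^\flat$ is open and closed in both $T\times_{\A^n}Y$ and $T\times_{\A^n}Y'$, and it contains both sections near $\theta$.

The ideals $\mathcal I$ and $\mathcal I'$ have the same pull-back to its resolution. By Fact \ref{hironaka}, the schemes $T\times_{\A^n}Y_2$ and $T\times_{\A^n}Y_2'$ therefore have a common open and closed subscheme, in which $\varSigma$ and $\varSigma'$ coincide over a neighborhood of $\theta$. The assertion follows.
\end{proof}

\begin{prop}\label{patch}
Let $Q$ be a partial compactification of $M$. For $j=1,\dots,d$, let $O_j$ be an admissible chart, $K_j\subset O_j$ a compact set, and $F_j$ a bounded Nash map on $O_j^\circ$ that extends at every point of $O_j\setminus K_j$. Then there is a modification $\pi:Q'\to Q$ such that each $F_j$ extends at every point of $\pi^{-1}(O_j)$.
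\end{prop}

\begin{proof}
For $z\in Q$ put $I(z)=\{j:z\in K_j\}$. Choose an admissible chart $O_z$ at $z$ that lies in $O_j$ for $j\in I(z)$ and misses $K_j$ for $j\notin I(z)$. Let $V_z=V(O_z,(F_j)_{j\in I(z)})$.

If $j$ lies in just one of $I(z)$ and $I(z')$, then $F_j$ extends at every point of $O_z\cap O_{z'}$. By Lemma \ref{indep}, over $O_z\cap O_{z'}$ both $V_z$ and $V_{z'}$ are locally isomorphic to the model of $(F_j)_{j\in I(z)\cap I(z')}$. These isomorphisms extend the identity of the dense subset $M$, so they are unique and satisfy the cocycle condition. Thus the $V_z$ glue to a space $Q'$ over $Q$. Being Hausdorff and being a modification are local properties over $Q$.

Finally, over $O_z\cap O_j$ the map $F_j$ extends by Lemma \ref{local} if $j\in I(z)$, and by hypothesis otherwise.
\end{proof}

\section{Extension of Nash functions to the boundary}\label{sec:ext}

Proposition \ref{patch} applies only to maps whose singularities lie in a compact subset of a chart. The next lemma reduces the general case to this one.

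\begin{lem}\label{cutoff}
Let $z\in\partial Q$, and let $f$ be a bounded Nash map on $O_0^\circ$, where $O_0$ is an admissible chart at $z$. Then there are an admissible chart $O$, a compact set $K\subset O$, a neighborhood $W\subset O$ of $z$, and a bounded Nash map $F$ on $O^\circ$ such that:

\emph{(i)} $F$ extends at every point of $O\setminus K$;

\emph{(ii)} if $\pi:Q'\to Q$ is a modification and $F$ extends at a point $z'\in\pi^{-1}(W)$, then $f$ extends at $z'$.
\end{lem}

\begin{proof}
We may assume that $O_0\subset\R^n_k$, that $z=0$, and that $q=x_1\cdots x_k$. Let $\pi_0:V\to O_0$ and $v$ be given by Lemma \ref{local} for $f$. Choose $\rho>0$ such that $B=\{x\in\R^n_k:|x|\le\rho\}$ lies in $O_0$. Choose $a$ such that the Jacobian determinant of $\pi_0$ divides the $a$-th power of a boundary equation at every point of the compact set $\pi_0^{-1}(B)$.

For a small $\eta>0$, consider the subsets
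$$
W=\{|x|<\eta\},\qquad K=\{|x|\le\eta\},\qquad O=\{|x|<2\eta\}
$$
of $\R^n_k$. On $O$ define
$$
t=\eta^2-|x|^2,\qquad \mu=\sqrt{t^2+q^{2a+2}}-t,\qquad r(x)=x+\mu(x)\,(1,\dots,1).
$$
On $O^\circ$ the function $\mu$ is Nash and positive. If $\eta$ is small enough, $r$ maps $O^\circ$ into $B\cap M$. So $F=v\circ r$ is a bounded Nash map on $O^\circ$.

On $O\setminus K$ we have $t<0$. There $\mu$ is analytic and positive up to the boundary, so $r$ is an analytic map into $M$. This proves (i).

On $W$ we have $t>0$, and
$$
\mu=\frac{q^{2a+2}}{\sqrt{t^2+q^{2a+2}}+t}
$$
is an analytic multiple of $q^{2a+2}$. So $r$ is analytic on $W$, fixes the points of $W\cap\partial Q$, and has the identity as its differential there.

Let $z'$ be as in (ii). We may assume that it is a boundary point. By $(*)$, the map $r$ extends to an analytic germ $\tilde r:(Q',z')\to(V,y)$, with $\pi_0(y)=\pi(z')$. The function $q\circ\pi_0$ vanishes on $\partial V$. Thus Lemma \ref{lift} applies at $y$, with $\beta=\pi_0$ and $e=(\mu\circ\pi_0)(1,\dots,1)$. It gives an automorphism $R$ of $(V,y)$ that coincides with $r$ on the interior.

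Since $r$ is injective near $\pi(z')$, the analytic germ $R^{-1}\circ\tilde r:(Q',z')\to(V,y)$ is the identity on $M$. As $f$ extends at $y$, it extends at $z'$.
\end{proof}

\begin{prop}\label{extension}
Let $K_1,\dots,K_d$ be compact subsets of a partial compactification $Q$. For each $i$ let $f_i$ be a map such that every point of $K_i$ has an admissible chart $O$ with $f_i$ defined, bounded and Nash on $O^\circ$. Then there is a modification $\pi:Q'\to Q$ such that each $f_i$ extends at every point of $\pi^{-1}(K_i)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{cutoff} to $f_i$ at every point of $K_i\cap\partial Q$, and cover this compact set by finitely many of the sets $W$. Then apply Proposition \ref{patch} to the finitely many maps $F$ so obtained.
\end{proof}

\begin{cor}\label{closed}
Let $K\subset Q$ be compact. Let $A\subset\varOmega$ be semialgebraic subsets of $M$, with $A$ closed and $\varOmega$ open, and let $f$ be a bounded Nash map on $\varOmega$. Then there is a modification $\pi:Q'\to Q$ such that every point $z$ of $\pi^{-1}(K)$ in the closure of $A$ has a neighborhood $O$ with $O^\circ\subset\varOmega$, and $f$ extends at $z$.
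\end{cor}

\begin{proof}
Cover $K$ by finitely many compact sets $K_i$ contained in admissible charts $O_i$. By Fact \ref{approx} there is a bounded Nash function on $O_i^\circ$ that is $<-1$ on $A\cap O_i^\circ$ and $>1$ on $O_i^\circ\setminus\varOmega$. Proposition \ref{extension} gives a modification $\pi_1$ on which these functions extend over the $K_i$. The compact set $\pi_1^{-1}(K)\cap\ol A$ then misses the closure of $M\setminus\varOmega$. A second application of Proposition \ref{extension}, to this compact set and to $f$, ends the proof.
\end{proof}

Note that the conclusion of the corollary survives any further modification.

\section{Construction of compactifications}\label{sec:comp}

Let us say that a closed semialgebraic set $C\subset M$ is \emph{tame} if it has compact closure in some partial compactification of $M$. We have to show that $M$ itself is tame. First we choose a convenient collar at infinity in an affine open set.

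\begin{lem}\label{collar}
Let $U$ be a noncompact affine Nash manifold, and let $(A_1,B_1)$ and $(A_2,B_2)$ be two pairs of disjoint closed semialgebraic subsets of $U$. There are a compact semialgebraic set $L\subset U$, a compact affine Nash manifold $F$, and a Nash diffeomorphism $\beta=(p,s):U\setminus L\to F\times(0,1)$ such that:

\emph{(i)} for $0<b<1$, the set $\{s\le b\}$ is closed in $U$ and $L\cup\{s\ge b\}$ is compact;

\emph{(ii)} for $i=1,2$, the sets $p(A_i\setminus L)$ and $p(B_i\setminus L)$ have disjoint closures in $F$.
\end{lem}

\begin{proof}
Let $t_i$ be a Nash function that is $<-1$ on $A_i$ and $>1$ on $B_i$. By Sard's theorem there are $-1<a_i<b_i<1$ such that the four sets $\{t_i=a_i\}$, $\{t_i=b_i\}$ are hypersurfaces with normal crossings.

Embed $U$ as a closed subset of $\R^m$ and put $s_0=(1+|x|^2)^{-1}$. A Nash function has finitely many critical values. So for small $\delta$, Fact \ref{isotopy} applies to $s_0$ over $(0,\delta)$. Let $p$ be the map it provides, $s=s_0/\delta$ and $L=\{s_0\ge\delta\}$. Then (i) is clear.

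Each fiber of $p$ either lies in a given one of the four hypersurfaces or misses it. Thus the parts of $\{t_i\le a_i\}$ and $\{t_i\ge b_i\}$ outside $L$ are the preimages under $p$ of two disjoint closed subsets of $F$. This gives (ii).
\end{proof}

We will reparametrize the fibers of the collar by the following function.

\begin{lem}\label{psi}
Let $N\ge2$. For $\tau>-1/50$ and $\max\{0,-\tau\}\le\sigma\le1/2$, put
$$
\psi(\tau,\sigma)=\frac{\sigma(\sigma+\tau)}{\sigma+\tau+\sigma^N},\qquad \psi(0,0)=0 .
$$

\emph{(i)} $\psi$ is continuous, and it vanishes exactly where $\sigma(\sigma+\tau)=0$.

\emph{(ii)} $\partial\psi/\partial\sigma>0$ where $\sigma(\sigma+\tau)>0$, and $\psi(\tau,1/2)>1/4$.

\emph{(iii)} Near each point $(\tau,0)$ with $\tau>0$, the function $\psi-\sigma$ is an analytic multiple of $\sigma^N$.
\end{lem}

\begin{proof}
The denominator vanishes only at $(0,0)$, and $0\le\psi\le\sigma$. This gives (i). Assertion (iii) follows from $\psi-\sigma=-\sigma^{N+1}/(\sigma+\tau+\sigma^N)$.

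For (ii), write $1/\psi=1/\sigma+\sigma^{N-1}/(\sigma+\tau)$ and put $u=\sigma/(\sigma+\tau)$. Then
$$
\sigma^2\frac{\partial}{\partial\sigma}\Big(\frac1\psi\Big)=-1+\sigma^{N-1}\big((N-1)u-u^2\big)\le-1+\frac{(N-1)^2}{2^{N+1}}<0 .
$$
Finally, for $\sigma=1/2$ we have $\sigma+\tau>1/4\ge\sigma^N$, so $\psi>1/4$.
\end{proof}

\begin{prop}\label{glue}
Let $C'$ and $C''$ be closed semialgebraic subsets of $M$, with $C'\subset\Int(C'')$ and $C''$ tame. Let $U\subset M$ be the domain of a chart, and let $C\subset U$ be semialgebraic and closed in $M$. Then $C'\cup C$ is tame.
\end{prop}

\begin{proof}
Let $Q$ be a partial compactification in which the closure $K$ of $C''$ is compact. Choose a semialgebraic neighborhood $D\subset U$ of $C$ that is closed in $M$. Apply Lemma \ref{collar} to the pairs
$$
(C,\,U\setminus\Int(D))\qquad\text{and}\qquad(C'\cap U,\,U\setminus\Int(C'')),
$$
and let $\beta=(p,s):U\setminus L\to F\times(0,1)$ be the resulting collar. The choice of the second pair ensures that
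\begin{equation}\label{saturated}
\text{every fiber of $p$ that meets $C'$ is contained in $C''$.}
\end{equation}
By the choice of the first pair, there is a Nash function $t_0:F\to(0,5)$ such that $t=t_0\circ p$ is $<1$ on $C\setminus L$ and $>4$ on $U\setminus(L\cup\Int(D))$. The set
$$
A=\{t\le4,\ s\le1/2\}
$$
is closed in $U$ and contained in $D$, so it is closed in $M$. We proceed in four steps.

\smallskip
\emph{Step 1. Preparation of $Q$.} We may replace $Q$ by any modification, since the closure of $C''$ remains compact. We go on calling this closure $K$. By Corollary \ref{closed}, we may assume that every $z\in K\cap\ol A\cap\partial Q$ satisfies:

\smallskip
(a) $z$ has a neighborhood $O$ with $O^\circ\subset U\setminus L$, and $\beta$ extends at $z$.
\smallskip

At such a point, let $J$ be the Jacobian determinant of $\beta$ in local Nash coordinates, and let $q$ be a boundary equation. Since $J$ has no zero in $M$, the {\L}ojasiewicz inequality shows that $q^b/J$ is bounded near $z$ for some $b$. Cover $K\cap\ol A\cap\partial Q$ by finitely many compact sets near which such quotients are defined and bounded. Let $\pi$ be a modification on which they extend (Proposition \ref{extension}). Then $J\circ\pi$ divides $(q\circ\pi)^b$, so the Jacobian determinant of $\beta\circ\pi$ is monomial. After this modification there is an integer $a$ such that every $z\in K\cap\ol A\cap\partial Q$ also satisfies:

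\smallskip
(b) the Jacobian determinant of $\beta$ at $z$ divides the $a$-th power of a boundary equation.
\smallskip

Both conditions are open. The points of $\ol A\cap\partial Q$ where they fail form a closed set disjoint from $K$, and we remove it from $Q$. Now (a) and (b) hold on all of $\ol A\cap\partial Q$. In particular $\beta$ is continuous on $\ol A$. Moreover $s=0$ on $\ol A\cap\partial Q$, because a sequence in $A$ along which $s$ has a positive limit has a subsequence converging in $U$. It follows from (a) that
$$
P=\{z\in\ol A:\ t(z)<4,\ s(z)<1/2\}
$$
is open in $Q$.

\smallskip
\emph{Step 2. The new boundary.} By Sard's theorem, choose $c\in(1,2)$ that is a regular value of the restriction of $t$ to every stratum of $P\cap\partial Q$. Put $\tau=(t-c)/100$, and let $\psi$ be the function of Lemma \ref{psi} with $N=2a+2$. Define
$$
P'=\{z\in P:\ s+\tau\ge0,\ \ \psi(\tau,s)<1/4\}.
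$$
The hypersurface $\{s+\tau=0\}$ is smooth in $P\cap M$, because $s$ is a coordinate there and $\tau$ depends only on $p$. It is transverse to the boundary strata of $P$, because $s$ vanishes on them and $c$ is a regular value. Hence $P'$ is a manifold with corners. Its charts are obtained from admissible charts of $Q$ by taking $s+\tau$ as one of the coordinates where this function vanishes. The interior of $P'$ is the part of $P'\cap M$ where $s+\tau>0$.

By Lemma \ref{psi}(i) and (ii), the formula
$$
G(z)=\beta^{-1}\big(p(z),\,\psi(\tau(z),s(z))\big)
$$
defines a Nash diffeomorphism from the interior of $P'$ onto the open set
$$
U'=\{t<4,\ s<1/4\}\subset M .
$$
From now on we regard $P'$ as a separate space, which is a partial compactification of $U'$ by means of $G$.

\smallskip
\emph{Step 3. Gluing.} Where $t>3$ we have $\tau>0$, so there the boundary points of $P'$ are those of $P$. Let $z$ be one of them. By Lemma \ref{psi}(iii), the difference $\beta\circ G-\beta$ is an analytic multiple of $s^{2a+2}$ at $z$, and $s$ vanishes on the boundary. By (b) and Lemma \ref{lift}, $G$ extends to an automorphism of the germ $(Q,z)$ that is the identity on the boundary. Here we use that $\beta$ is injective on $U\setminus L$, so that the automorphism given by the lemma agrees with $G$ on $M$.

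Let $Q_0$ be obtained from $Q$ by removing the closed set
$$
X=\{z\in\ol A\cap\partial Q:\ t(z)\le3\}.
$$
We have just seen that $G$ extends to an analytic diffeomorphism
$$
P'\setminus\{z\in\partial P':\ t(z)\le3\}\longrightarrow Q_0\cap P\cap\{s<1/4\}
$$
between an open subset of $P'$ and an open subset of $Q_0$. Let $Q^*$ be the result of gluing $P'$ and $Q_0$ along it.

We check that $Q^*$ is Hausdorff. Otherwise there is a sequence $m_i\in U'$ that converges to a point $z_0\in Q_0$, while $G^{-1}(m_i)$ converges to a point $z\in\partial P'$ with $t(z)\le3$. By Lemma \ref{psi}(i) we have $s(m_i)\to0$, and $t(m_i)\to t(z)$ because $G$ preserves $p$. Since $m_i\in A$, this forces $z_0\in X$, a contradiction. So $Q^*$ is a partial compactification of $M$.

\smallskip
\emph{Step 4. Compactness.} As $Q^*$ is metrizable, it suffices to show that every sequence $m_i$ in $C'$ or in $C$ has a subsequence converging in $Q^*$. We use the following observation.

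\emph{Suppose that $m_i\in U'$, that $s(m_i)\to0$ and $\limsup t(m_i)\le3$, and that the points $m_i'=G^{-1}(m_i)$, viewed in $M$, lie in a compact subset of $Q$. Then a subsequence of $m_i'$ converges in $P'$.}

Indeed, a limit point $z$ of $m_i'$ lies in $\ol A$ and satisfies $t\le3$, $s+\tau\ge0$ and $\psi(\tau,s)=0$. The last equality gives $s(z)=\max\{0,-\tau(z)\}<1/2$. Hence $z\in P'$.

Suppose first that $m_i\in C'$. We may assume that $m_i$ converges in $Q$. If its limit lies in $Q_0$ we are done. Otherwise the limit lies in $X\subset P$. Then $m_i\in U'$ for large $i$, $s(m_i)\to0$ and $\lim t(m_i)\le3$. The points $m_i$ and $m_i'$ lie on the same fiber of $p$, so $m_i'\in C''\subset K$ by \eqref{saturated}. The observation applies.

Suppose now that $m_i\in C$. If no subsequence converges in $M$, then for large $i$ we have $m_i\notin L$ and $t(m_i)<1$, and $s(m_i)\to0$. The points $m_i'$ satisfy $1/2>s\ge-\tau>(c-1)/100$. So they lie in a compact subset of $U$, and the observation applies again.
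\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U_1,\dots,U_d$ be the domains of the charts of a finite atlas. We prove by induction on $j$ that every closed semialgebraic subset $T$ of $M$ contained in $U_1\cup\dots\cup U_j$ is tame. For $j=0$ there is nothing to prove.

For $j\ge1$, a shrinking of the covering gives $T=C'\cup C$, where $C'$ and $C$ are closed semialgebraic subsets of $M$ with $C'\subset U_1\cup\dots\cup U_{j-1}$ and $C\subset U_j$. Choose a closed semialgebraic neighborhood $C''$ of $C'$ inside $U_1\cup\dots\cup U_{j-1}$. It is tame by induction, so $T$ is tame by Proposition \ref{glue}.

For $j=d$ and $T=M$ we get a partial compactification in which the dense subset $M$ has compact closure. It is a compactification.
\end{proof}

\section{Maps, bundles and Nagata's theorem}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{maps}]
We obtain $Q'$ from $Q$ by finitely many applications of Corollary \ref{closed}, each time with $K$ the whole space. Since modifications are proper, $Q'$ is a compactification.

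(i) Cover $S$ by compact semialgebraic sets $K_1,\dots,K_d$ contained in charts $(O_i,\varphi_i)$ with bounded image. Apply the corollary to $A=f^{-1}(K_i)$, $\varOmega=f^{-1}(O_i)$ and $\varphi_i\circ f$, for each $i$. Every point of $Q'$ lies in the closure of some $f^{-1}(K_i)$. There $\varphi_i\circ f$ extends, with a value in $\varphi_i(K_i)$. Thus $f$ extends to an analytic map $Q'\to S$. Its graph is the closure of the graph of $f$, so it is Nash. For the same reason $Q'\to Q$ is Nash.

(ii) Let $U_1,\dots,U_d$ be a covering of $M$ by affine open semialgebraic sets on which $E$ is trivial. A partition of unity gives a continuous semialgebraic Euclidean metric on $E$. The Gram--Schmidt process gives a continuous semialgebraic orthonormal frame on $U_i$. By Fact \ref{approx} we can replace it by a Nash frame whose Gram matrix is everywhere within $1/2$ of the identity in operator norm. The transition matrices $g_{ij}$ of these Nash frames are bounded on $U_i\cap U_j$.

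Choose closed semialgebraic subsets $C_i$ and $A_i$ of $M$ such that $C_i\subset\Int(A_i)$, $A_i\subset U_i$, and the $C_i$ cover $M$. By Corollary \ref{closed} we may assume two things. First, $\ol{C_i}$ lies in the open semialgebraic set $O_i=Q'\setminus\ol{M\setminus A_i}$. Second, $g_{ij}$ extends at every point of $\ol{A_i\cap A_j}$.

The sets $O_i$ cover $Q'$, and $O_i\cap O_j\subset\ol{A_i\cap A_j}$. By continuity the extended matrices satisfy the cocycle identities. They define a Nash vector bundle on $Q'$ whose restriction to $M$ is $E$.
\end{proof}

To get rid of the boundary we use the doubling construction, in a form that needs no global equations for the faces.

\begin{lem}\label{double}
Let $Q$ be a compactification of $M$. There are a compact Nash manifold $D$ without boundary, a Nash map $\kappa:D\to Q$, and an open semialgebraic subset of $D$ that $\kappa$ maps Nash diffeomorphically onto $M$.
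\end{lem}

\begin{proof}
We first replace $Q$ by its total boundary blow-up, which corresponds to barycentric subdivision (see \cite{km}). Over a chart with boundary coordinates $x_1,\dots,x_k$, it is covered by charts indexed by the orderings $(i_1,\dots,i_k)$. Their boundary coordinates are
$$
u_1=x_{i_1},\qquad u_j=x_{i_j}/x_{i_{j-1}}\quad(2\le j\le k).
$$
A change of chart on $Q$ permutes the boundary coordinates vanishing at a point and multiplies them by positive Nash units. So these charts define a compactification of $M$ with a Nash map to $Q$.

A general point of the face $\{u_j=0\}$ lies over a stratum of $Q$ of codimension $k-j+1$. We call this number the color of the face. The local faces through a point have different colors. Hence the union $H$ of the faces of one color has local Nash equations $h_\alpha$ on a finite open semialgebraic covering $\{O_\alpha\}$, where each $h_\alpha$ is a boundary coordinate or the constant $1$. The quotients $h_\alpha/h_\beta$ are positive Nash units. Glue the sets
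$$
\{(z,y_\alpha)\in O_\alpha\times\R:\ y_\alpha^2=h_\alpha(z)\}\qquad\text{by}\qquad y_\alpha=\sqrt{h_\alpha/h_\beta}\;y_\beta .
$$
The result is a compact Nash manifold with corners, since $y_\alpha$ replaces $h_\alpha$ as a coordinate. Its faces carry the remaining colors. The subset where $y_\alpha>0$ is well defined, and it projects Nash diffeomorphically onto the complement of $H$. We repeat this for each of the $n$ colors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nagata}]
The first assertion follows from Theorem \ref{main} and Lemma \ref{double}.

Let $f:M\to N$ be a Nash map. By Theorems \ref{main} and \ref{maps}, it extends to a Nash map $\bar f:Q\to S$ between compactifications of $M$ and $N$. Take $\kappa:D\to Q$ as in Lemma \ref{double}, and let $M^*=(\bar f\circ\kappa)^{-1}(N)$. This is an open semialgebraic subset of $D$ that contains the copy of $M$. Since $D$ is compact, the map $\bar f\circ\kappa:M^*\to N$ is proper, and on $M$ it restricts to $f$.
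\end{proof}

\begin{remark}\label{corners}
Let $Q$ be a compactification of a Nash surface. It has finitely many corners. Remove each of them from all charts but one, centered at that corner, and compose this chart with $(x,y)\mapsto(x^2-y^2,2xy)$. This map is a homeomorphism from the quadrant onto the half-plane, and a Nash diffeomorphism off the origin. Hence \emph{every Nash surface, that of Example \ref{ex} included, is the interior of a compact Nash surface with smooth boundary.}

In higher dimensions the same procedure would need compatible Nash tubular neighborhoods of the corner strata. These are not available in general outside the affine category. Whether every Nash manifold of dimension $\ge3$ has a compactification with smooth boundary is left open.
\end{remark}

\begin{thebibliography}{BCR}

\bibitem[AG]{ag} A. Aizenbud, D. Gourevitch: Schwartz functions on Nash manifolds. \emph{Int. Math. Res. Not.} (2008), no.~5, Art. ID rnm155.

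\bibitem[BCR]{bcr} J. Bochnak, M. Coste, M.-F. Roy: \emph{Real algebraic geometry}. Ergeb. Math. Grenzgeb. (3) 36, Springer, 1998.

\bibitem[CF1]{cf1} A. Carbone, J.F. Fernando: Nash approximation of differentiable semialgebraic maps. arXiv:2601.13164.

\bibitem[CF2]{cf2} A. Carbone, J.F. Fernando: Applications of the Nash double of a Nash manifold with corners. arXiv:2601.18515.

\bibitem[Co]{co} B. Conrad: Deligne's notes on Nagata compactifications. \emph{J. Ramanujan Math. Soc.} 22 (2007), 205--257.

\bibitem[CS]{cs} M. Coste, M. Shiota: Nash triviality in families of Nash manifolds. \emph{Invent. Math.} 108 (1992), 349--368.

\bibitem[E]{e} G. Efroymson: The extension theorem for Nash functions. In: \emph{Real algebraic geometry and quadratic forms}, Lecture Notes in Math. 959, Springer, 1982, 343--357.

\bibitem[FKS]{fks} T. Fukui, S. Koike, M. Shiota: Modified Nash triviality of a family of zero-sets of real polynomial mappings. \emph{Ann. Inst. Fourier} 48 (1998), 1395--1440.

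\bibitem[K]{k} J. Koll\'ar: \emph{Lectures on resolution of singularities}. Ann. of Math. Stud. 166, Princeton University Press, 2007.

\bibitem[KM]{km} C. Kottke, R.B. Melrose: Generalized blow-up of corners and fiber products. \emph{Trans. Amer. Math. Soc.} 367 (2015), 651--705.

\bibitem[N]{n} M. Nagata: Imbedding of an abstract variety in a complete variety. \emph{J. Math. Kyoto Univ.} 2 (1962), 1--10.

\bibitem[R]{r} R. Robson: Embedding semi-algebraic spaces. \emph{Math. Z.} 183 (1983), 365--370.

\bibitem[S1]{s1} M. Shiota: Classification of Nash manifolds. \emph{Ann. Inst. Fourier} 33 (1983), 209--232.

\bibitem[S2]{s2} M. Shiota: Abstract Nash manifolds. \emph{Proc. Amer. Math. Soc.} 96 (1986), 155--162.

\bibitem[S3]{s3} M. Shiota: \emph{Nash manifolds}. Lecture Notes in Math. 1269, Springer, 1987.

\bibitem[T]{t} J.-C. Tougeron: \emph{Id\'eaux de fonctions diff\'erentiables}. Ergeb. Math. Grenzgeb. 71, Springer, 1972.

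\end{thebibliography}

\end{document}
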